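\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\begin{document}

\title{Exact tail of the functional renormalization group fixed-point function for interfaces in a random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalized force correlator $\Delta(u)$ of an elastic interface in a random field has been studied in internal dimensions $d=1,2,3$ by simulations and by an expansion in $\epsilon=4-d$. Through three loops, the expansion gives it a Gaussian tail. We prove that the tail is cubic, $\ln\Delta(u)\simeq-K^{d/2}m^{4-d}|u|^3/(48\sigma J_d^2)$, and obtain $J_d$ as an explicit integral of Bessel functions. The result holds in the scaling limit, is independent of the microscopic correlation length, and extends to the cross-correlator of two copies of the disorder. We also show that $\Delta$ is proportional to a probability density, and find the exact large-deviation constant of the interface height.
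\end{abstract}
\maketitle

An elastic interface in a random medium has many metastable states, and perturbation theory around one of them misses its large-scale behavior. The functional renormalization group (FRG) meets this difficulty by following a whole function, the correlator $R(u)$ of the coarse-grained pinning potential \cite{Fisher,review}. Below $d=4$, the rescaled force correlator $\Delta(u)=-R''(u)$ is predicted to approach a universal form with a cusp at the origin. This function is observable: it is the covariance of the force on a moving parabolic well that holds the interface \cite{pld}. Middleton, Le Doussal and Wiese measured it from exact ground states \cite{MLW}. They found the cusp and a shape close to the one-loop prediction, with small deviations that depend little on $d$.

For random field (RF) disorder, the fixed point is now known to three loops \cite{twoloop,threeloop}. Nonperturbative truncations \cite{Balog} and a resummable toy model \cite{Semeikin} have also been studied. The loop result for the normalized correlator $y(u)$ has the form
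\begin{equation}
\frac{u^2}{2}=y-1-\ln y-\frac{\epsilon}{3}F_2(y)-\frac{\epsilon^2}{6}F_3(y)+\dots,
\label{loop}
\end{equation}
where $F_2$ and $F_3$ grow only like $\ln y$ as $y\to0$. At these orders the tail is therefore Gaussian. An exact solution exists for $d=0$, Sinai's model \cite{Groeneboom,FM,pld}, and has been tested in DNA unzipping \cite{DNA}. It decays as the exponential of a cube. To our knowledge, the true tail has not been determined in any dimension $d=1,2,3$.

Rigorous work on extended interfaces has addressed the height rather than the correlator. For a Brownian potential in a box of side $L$ and $d\le3$, Dembin, Elboim and Peled proved that the maximal height exceeds $tL^{(4-d)/3}$ with probability between $ce^{-Ct^3}$ and $Ce^{-ct^3}$ \cite{DEP}. Otto, Palmieri and Wagner obtained an upper bound of this form for the height at a point in $d=1$ \cite{OPW}. These bounds do not identify the constant in the exponent.

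This paper determines the tail of the RF correlator, including its constant, in $d=1,2,3$. We first express $\Delta$ through the well positions at which two correlated interfaces cross a given point. We then solve the optimal-fluctuation problem for the height, and show that its solution controls both the height and $\Delta$ uniformly as the well is made soft. The use of tilt symmetry together with conditional Gaussian concentration comes from Refs.~\cite{DEHP,DEP}. Optimal fluctuations of strings were studied, for the free energy, in Ref.~\cite{KK}.

We take the harmonic Hamiltonian of Ref.~\cite{MLW} on a periodic cubic lattice with $L^d$ sites and unit spacing,
\begin{equation}
{\cal H}(v)=\sum_x\Big\{\frac K2(\nabla u_x)^2+\frac{m^2}{2}(u_x-v)^2+V_x(u_x)\Big\},\qquad
V_x(u)=-\sqrt{2\sigma}\int k(dt)\,[B_x(u+t)-B_x(t)].
\end{equation}
The $B_x$ are independent two-sided Brownian motions, and $k$ is any symmetric probability measure of compact support. Thus the bare correlator obeys $R_0(u)\simeq-\sigma|u|$ at large $u$, and $k$ sets the correlation length of the force. A point mass $k$ gives the Brownian potential.

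Let $\bar u(v)$ be the center of mass of the ground state. Let $\bar u'(v)$ be the same quantity in a second sample, whose Brownian motions have correlation $\rho\in(0,1]$ with the first. The force correlators are
\begin{equation}
\Delta_\rho(v)=m^4L^d\,\Cov\big(\bar u(v),\bar u'(0)\big),\qquad \Delta=\Delta_1 .
\end{equation}
For $\rho<1$ this is the cross-correlator used to study chaos \cite{chaos,MLW}. The natural displacement scale is
\begin{equation}
u_m=\big(2\sigma K^{-d/2}m^{d-4}\big)^{1/3}.
\end{equation}

Our main result is the following. Fix $d\in\{1,2,3\}$, $K$, $\sigma$, $k$ and $\rho$. As $m\to0$, $mL\to\infty$ and $z\to\infty$, with no condition on the relative rates,
\begin{align}
\ln\frac{u_m\Delta_\rho(zu_m)}{\sigma}&=-\frac{z^3}{24J_d^2}\,[1+o(1)],\label{main}\\
\ln\Prob\big(u_x-v\ge zu_m\big)&=-\frac{z^3}{6J_d^2}\,[1+o(1)].\label{height}
\end{align}
To define $J_d$, let $f(r)$ be the regular radial solution of $\nabla^2f=f$ with $f(0)=1$. For $d=1,2,3$ it is $\cosh r$, $I_0(r)$ and $\sinh r/r$. With $s_d=2,2\pi,4\pi$,
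\begin{equation}
J_d=\int_0^\infty\frac{dr}{f(r)^2}\sqrt{\frac{f'(r)}{s_dr^{d-1}}}.
\label{J}
\end{equation}
Explicitly,
\begin{equation}
J_1=\frac{\Gamma(3/4)^2}{\sqrt{2\pi}},\qquad
J_2=\int_0^\infty\frac{dr}{I_0(r)^2}\sqrt{\frac{I_1(r)}{2\pi r}},\qquad
J_3=\frac1{\sqrt{4\pi}}\int_0^\infty dr\,\frac{\sqrt{r\cosh r-\sinh r}}{\sinh^2r}.
\end{equation}
Since the rates are arbitrary, the scaling limit may be taken before $z\to\infty$. Every limit of the rescaled correlator therefore has the tail (\ref{main}); we neither assume nor prove that the limit is unique. As a check, inserting $J_0=1$ gives the factor $e^{-u^3/48}$ of the $d=0$ solution with $m=\sigma=1$ \cite{pld}, and the tail $e^{-2|u|^3/3}$ of Chernoff's distribution \cite{Groeneboom}.

For the proof we measure $x$ in units of $\sqrt K/m$ and displacements in units of a length $a$, and set $N=(a/u_m)^3$. The lattice spacing becomes $b=m/\sqrt K$ and the volume $\Omega=(bL)^d$. On the lattice, $\int$ stands for $b^d\sum_x$. With $A=1-\nabla^2$ and $(\phi,\psi)=\int\phi A\psi$, the energy is proportional to
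\begin{equation}
H_v(w)=\tfrac12(w-v,w-v)+{\cal V}_\omega(w),\qquad
{\cal V}_\omega(w)=-N^{-1/2}\langle\omega,\chi_w\rangle .
\end{equation}
Here $\omega(x,s)$ is unit white noise, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(dx\,ds)$. The function $\chi_w(x,\cdot)$ is the signed indicator ${\bf 1}_{[0,w(x)]}$ smoothed by the rescaled $k$, so that $\|\chi_w-\chi_{w'}\|^2\le\int|w-w'|$. We write $u(x;v)$ for the largest minimizer, $u(x)=u(x;0)$, and $U(v)=\int[u(x;v)-v]$. Then
\begin{equation}
\Delta_\rho(av)=\frac{2\sigma}{a}D_\rho(v),\qquad D_\rho(v)=\frac N\Omega\,\Cov\big(U(v),U'(0)\big),
\end{equation}
where a prime marks the second sample.

With $a=zu_m$, Eqs.~(\ref{main}) and (\ref{height}) concern $D_\rho(1)$ and $\Prob(u(0)\ge1)$. All limits below mean $N\to\infty$, $b\to0$, $bL\to\infty$; the range of $k$ then tends to zero. Constants $c,C$ are uniform for $N\ge1$, $b\le1$, $bL\ge2$.

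Two properties of the model are used throughout. The first is tilt symmetry. The sheared noise $\omega_\phi(x,s)=\omega(x,s+\phi(x))$ has the same law as $\omega$, differs from it only over the support of $\phi$, and satisfies
\begin{equation}
{\cal V}_\omega(w+\phi)={\cal V}_{\omega_\phi}(w)+{\cal V}_\omega(\phi).
\label{shear}
\end{equation}
This implies that the minimizer at a given $v$ is almost surely unique. Indeed, the minimal energy with a linear source is concave in the source, so uniqueness holds for almost every source. By (\ref{shear}), its probability does not depend on the source.

The second property is monotonicity. The sum of the energies of $\max(w,w')$ and $\min(w,w')$ is at most the sum for $w$ and $w'$. Hence $u$ is nondecreasing in $v$, in any imposed boundary values, and under the addition of a nonnegative force.

We also need three standard facts about functionals of white noise \cite{gauss}. Write $\|F\|_p=(\E|F|^p)^{1/p}$, and let $\partial F$ be the gradient with respect to $\omega$. For $p\ge2$,
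\begin{align}
\|F-\E F\|_p&\le C\sqrt p\;\big\|\,\|\partial F\|\,\big\|_p,\label{g1}\\
\E\, e^{F-\E F}&\le e^{\Lambda^2/2}\quad\text{if }\|\partial F\|\le\Lambda,\label{g2}\\
\Cov\big(F(\omega),G(\omega')\big)&=\int_0^\rho d\varrho\;\E_\varrho\langle\partial F(\omega),\partial G(\omega')\rangle .\label{g3}
\end{align}
In the last line the two noises have correlation $\rho$ on the left and $\varrho$ on the right. Finally, by Harris' inequality \cite{Harris}, an increasing event and a decreasing event are negatively correlated. It extends to white noise by conditioning on the integrals over a fine grid of cells and refining the grid.

We begin with the representation of the correlator. Let
\[
T(x,s)=\inf\{v:u(x;v)>s\}
\]
be the well position at which the interface passes the point $(x,s)$. By stationarity, $T(x,s)-s$ has the law of $-u(0)$. Draw $t,t'$ independently from $k$, and set $\Theta=T(0,t)-T'(0,t')$. We claim that
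\begin{equation}
D_\rho(v)\,dv=\int_0^\rho d\varrho\;\Prob_\varrho(\Theta\in dv).
\label{rep}
\end{equation}

For an interval $I=[v_1,v_2]$ we have $\int_IU(v)\,dv=\min H_{v_1}-\min H_{v_2}$. The gradient of this quantity is $N^{-1/2}(\chi_{u(\cdot;v_2)}-\chi_{u(\cdot;v_1)})$. By monotonicity, it equals $N^{-1/2}\int k(dt)\,{\bf 1}[T(x,s+t)\in I]$ almost everywhere. Apply (\ref{g3}) to two intervals $I,I'$. A shift of $s$ shifts $T$ and $T'$ jointly in law by the same amount, so the integral over $s$ gives
\[
\int_I dv\int_{I'}dv'\,D_\rho(v-v')=\int_0^\rho d\varrho\;\E_\varrho\,|I\cap(I'+\Theta)| .
\]
This proves (\ref{rep}). The function $D_\rho$ is even, and is continuous by uniqueness and monotonicity. Thus, for every $m$ and $L$, $\Delta/2\sigma$ is a probability density and
\begin{equation}
0\le\Delta_\rho(u)\le\Delta(u).
\label{order}
\end{equation}
The total mass in (\ref{rep}) reproduces the known sum rule $\int_0^\infty\Delta_\rho=\rho\sigma$ \cite{MLW}.

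Next we need height bounds that are uniform in the lattice spacing. They are analogues, for a parabolic well, of those in Ref.~\cite{DEP}. We show that for $p\ge2$ and $|x-x'|\le2$,
\begin{equation}
\|u(x)\|_p\le C(p/N)^{1/3},\qquad \|u(x)-u(x')\|_p\le C(p/N)^{1/3}|x-x'|^{1/4}.
\label{mom}
\end{equation}
On a finite lattice all these moments are finite, since the potential grows sublinearly. Let ${\cal E}(\omega)=\min H_0$. Using $u-\phi$ as a trial state for the sheared noise gives
\[
(u,\phi)\le\tfrac12(\phi,\phi)+{\cal E}(\omega)-{\cal E}(\omega_\phi)-{\cal V}_\omega(\phi).
\]
Suppose $\phi$ is supported in $Q$. Given the noise outside $Q$, the two minimal energies have the same mean. The squared gradient of ${\cal E}$ with respect to the noise over $Q$ is at most $N^{-1}\int_Q|u|$. Applying (\ref{g1}) conditionally, and replacing $\phi$ by $\pm t\phi$, we obtain for all $t>0$
\begin{equation}
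\|(u,\phi)\|_p\le Ct\,(\phi,\phi)+\frac Ct\Big[\frac pN\Big(|Q|\,\|u(0)\|_p+t\!\int\!|\phi|\Big)\Big]^{1/2}.
\label{basic}
\end{equation}

Put $y=\max\{\|u(0)\|_p,(p/N)^{1/3}\}$ and $y_1=(py/N)^{1/4}$, so that $y_1\le y$. Suppose that, for some $\ell$ and $\gamma$,
\begin{equation}
|Q|\le C\ell^d,\qquad(\phi,\phi)\le\gamma^2\ell^{2-d},\qquad\int\phi^2\le\gamma^2\ell^{4-d}.
\label{hyp}
\end{equation}
Then $\int|\phi|\le C\gamma\ell^2$, and the choice $t=y_1\ell^{d-2+\epsilon/4}/\gamma$ in (\ref{basic}) gives
\begin{equation}
\|(u,\phi)\|_p\le C\gamma y_1\ell^{\epsilon/4}(1+\ell^{\epsilon/8}).
\label{scale}
\end{equation}

We apply this to a finite-range decomposition of the propagator, built from polynomials as in Ref.~\cite{Bauer}. Write $A=(1+4d/b^2)\sin^2\vartheta$ with $0<\vartheta\le\pi/2$, and let $P_n=[\sin(n\vartheta)/(n\sin\vartheta)]^4$. This is a polynomial in $A$ of degree $2n-2$, equal to $1$ at $A=0$. Therefore
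\[
A^{-1}=\sum_{n=1,2,4,\dots}G_n,\qquad G_n=(P_n-P_{2n})/A,
\]
and the kernel of $G_n$ has range at most $4\ell$, where $\ell=nb$. The bounds $1-P_n\le C\ell^2A$ and $P_n\le C(\ell^2A)^{-2}$ give $|G_n|\le C\ell^2(1+\ell^2A)^{-3}$. In momentum space $A(q)\ge1+cq^2$, and so
\[
\Omega^{-1}\sum_q[1+\ell^2A(q)]^{-4}\le C\ell^{-d}\min(1,\ell^{-4}).
\]
Hence $\phi=G_n(x,\cdot)$ satisfies (\ref{hyp}) with $\gamma=C\min(1,\ell^{-2})$. For $\phi=G_n(x,\cdot)-G_n(x',\cdot)$, the constant $\gamma$ gains a factor $\min(1,|x-x'|/\ell)$.

Now $u(x)=\sum_n(u,G_n(x,\cdot))$. Since $1\le\epsilon\le3$, summing (\ref{scale}) over $n$ gives $\|u(x)\|_p\le Cy_1$ and $\|u(x)-u(x')\|_p\le Cy_1|x-x'|^{1/4}$. The first bound implies $y\le C(py/N)^{1/4}$, that is, $y\le C(p/N)^{1/3}$. This proves (\ref{mom}).

Extend $u$ to $\mathbb R^d$ periodically and by multilinear interpolation. Kolmogorov's continuity criterion and Markov's inequality with $p\propto Nt^3$ give, for every unit cube $Q$,
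\begin{equation}
\Prob\big(\|u\|_{C^{1/8}(Q)}\ge t\big)\le Ce^{-cNt^3}.
\label{holder}
\end{equation}
Let ${\cal K}_\Lambda$ be the set of functions whose $C^{1/8}$ norm on the unit cube at $j\in\mathbb Z^d$ is at most $\Lambda(1+|j|)$, for all $j$. It is compact for locally uniform convergence, and for $\Lambda\ge1$,
\begin{equation}
\Prob(u\notin{\cal K}_\Lambda)\le Ce^{-cN\Lambda^3}.
\label{tight}
\end{equation}

To obtain sharp constants we compare the ground state with several of its shifts at once. Let $g(x,s)$ be continuous with compact support, and let $\Prob_g$ denote the model with noise $\omega+\sqrt Ng$. Its energy is $H_0(w)-\langle g,\chi_w\rangle$. Take a continuous profile $W$ on $\mathbb R^d$, smooth compactly supported functions $\phi_1,\dots,\phi_n$, and weights $c_j\ge0$. In the continuum, define
\begin{equation}
\Gamma=\sum_jc_j\Big[(W,\phi_j)-\tfrac12(\phi_j,\phi_j)-\int\! dx\int_{W-\phi_j}^{W}\!g\,ds\Big],\qquad
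\Psi(x,s)=\sum_jc_j{\bf 1}_{[0,\phi_j(x)]}(s).
\end{equation}
We claim that for each $\eta>0$ there is a neighborhood ${\cal U}$ of $W$ such that
\begin{equation}
\limsup N^{-1}\ln\Prob_g(u\in{\cal U})\le-\Gamma+\tfrac12\|\Psi\|^2+\eta .
\label{local}
\end{equation}

Choose a box $Q$ whose interior contains the spatial supports of $g$ and of all $\phi_j$. Let ${\cal S}$ be the set of lattice configurations with $|w-W|\le\theta$ on $Q$ and no constraint elsewhere. Define
\[
{\cal E}_0=\min_{w\in\cal S}H_0(w),\qquad
{\cal E}_j=\min_{w\in\cal S}\big[\tfrac12(w,w)+{\cal V}_\omega(w-\phi_j)\big],\qquad
Z=\sum_jc_j({\cal E}_j-{\cal E}_0).
\]
By (\ref{shear}), $Z$ has mean zero given the noise outside $Q$. For $w\in\cal S$, the restrictions to $Q\times\mathbb R$ of $\chi_w$ and $\chi_{w-\phi_j}$ lie within $C\sqrt\theta$ of those of $\chi_W$ and $\chi_{W-\phi_j}$. Here and in the next display, $C$ may depend on $Q$, $g$, $\phi_j$ and $c_j$. The function $\sum_jc_j(\chi_W-\chi_{W-\phi_j})$ is a smoothed version of $\Psi(x,W(x)-s)$. Consequently, as a function of the noise over $Q$, $Z$ has Lipschitz constant at most $N^{-1/2}[\|\Psi\|+C\sqrt\theta+o(1)]$.

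Suppose that the ground state $u$ lies in $\cal S$, and let $w_j$ attain ${\cal E}_j$. The trial state $w_j-\phi_j$ cannot have lower energy than $u$, so
\[
{\cal E}_0-\langle g,\chi_u\rangle\le{\cal E}_j-(w_j,\phi_j)+\tfrac12(\phi_j,\phi_j)-\langle g,\chi_{w_j-\phi_j}\rangle,
\qquad\text{and hence}\quad Z\ge\Gamma-C\theta-o(1).
\]
Apply (\ref{g2}) conditionally to $NZ$, use Markov's inequality, and take $\theta$ small. This proves (\ref{local}). The large energy gained from short-scale roughness has canceled between ${\cal E}_j$ and ${\cal E}_0$, which is why the estimate survives the limit $b\to0$.

We now construct the optimal fluctuation. It is a stack of thin layers over concentric balls $B_r$. The response to a unit force inside $B_r$, with the outside held fixed, is
\[
e_r(x)=\big[1-f(|x|)/f(r)\big]_+ .
\]
As a measure, $Ae_r$ equals ${\bf 1}_{B_r}$ minus $f'(r)/f(r)$ times the surface measure of $\partial B_r$. In particular $Ae_r\le1$. Set
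\[
h(r)=e_r(0),\qquad\tau(r)=\int e_r,\qquad M(r)=\int_{B_r}f=s_dr^{d-1}f'(r).
\]
Then $h'=f'/f^2$, $\tau'=Mh'$, and $J_d=\int_0^\infty M^{-1/2}h'\,dr$. For $\mu>0$, assign to the radius $r$ the force
\begin{equation}
\lambda=\mu\,M(r)^{-1/2},
\label{lambda}
\end{equation}
and regard $r$ as a function of $\lambda\in(0,\infty)$. Integration by parts gives
\begin{equation}
\int_0^\infty h\,d\lambda=\mu J_d,\qquad\int_0^\infty\lambda^2\tau\,d\lambda=\frac{\mu^3J_d}{3}.
\label{int1}
\end{equation}
The boundary terms at small $r$ are $O(r^{\epsilon/2})$, and those at large $r$ are exponentially small.

The choice (\ref{lambda}) makes the weighted layers add up to the propagator. For $W\in{\cal K}_\Lambda$ let $M_W(r)=\int_{B_r}W$. Since $f'/f=M/M'$, we have $(W,e_r)=M_W-MM_W'/M'$. Using $\lambda\,d\lambda=-(\mu^2M'/2M^2)\,dr$, we find
\begin{equation}
\int_0^\infty\lambda\,(W,e_r)\,d\lambda=-\frac{\mu^2}2\int_0^\infty\Big(\frac{M_W}{M}\Big)'dr=\frac{\mu^2}2W(0).
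\label{int2}
\end{equation}
The term at infinity vanishes because $W$ grows at most linearly.

To discretize, fix $0<\lambda_-<\lambda_+$ and a step $\delta$, and put $\lambda_i=i\delta$. If $\lambda_i\in[\lambda_-,\lambda_+]$, let $e_i=e_{r(\lambda_i)}$; otherwise let $e_i=0$. Write $\tau_i=\int e_i$. The resulting Riemann sums approach (\ref{int1}) and (\ref{int2}) as $\delta\to0$, followed by $\lambda_-\to0$ and $\lambda_+\to\infty$.

For the upper bound on the height, take $g=0$, $c_j=\delta$ and $\phi_j=\delta\sum_{i\ge j}e_i$ in (\ref{local}). These functions are admissible after mollification, since they are Lipschitz and $A\phi_j$ is a finite measure. The function $\Psi$ equals $\lambda_j$ between the graphs of $\phi_{j+1}$ and $\phi_j$, so $\|\Psi\|^2=\delta\sum_j\lambda_j^2\tau_j$. From $Ae_i\le1$ we get $(e_i,e_j)\le\tau_{\max(i,j)}$, and therefore
\[
\sum_jc_j(\phi_j,\phi_j)=\delta^3\sum_{i,j}\min(i,j)\,(e_i,e_j)\le\delta\sum_j\lambda_j^2\tau_j .
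\]
It follows that
\[
\Gamma-\tfrac12\|\Psi\|^2\ \ge\ \delta\sum_j\big[\lambda_j(W,e_j)-\lambda_j^2\tau_j\big]\ \longrightarrow\ \frac{\mu^2}2W(0)-\frac{\mu^3J_d}3 .
\]
If $W(0)\ge s>0$, the choice $\mu=s/J_d$ makes the limit at least $s^3/(6J_d^2)$. The balls may be centered at any point. For a fixed box $Q$, cover the compact set $\{W\in{\cal K}_\Lambda:\max_QW\ge s\}$ by finitely many of the neighborhoods in (\ref{local}). Using (\ref{tight}) with $\Lambda$ large, we obtain
\begin{equation}
\limsup N^{-1}\ln\Prob\Big(\max_Qu\ge s\Big)\le-\frac{s^3}{6J_d^2}.
\label{upper}
\end{equation}

For the lower bound we stack the same layers from below, $\psi_j=\delta\sum_{i\le j}e_i$. Choose a continuous $g\ge0$ of compact support that is at least $\lambda_j$ on each layer $\{(x,s):\psi_{j-1}(x)\le s\le\psi_j(x),\ e_j(x)>0\}$. This can be done with $\|g\|^2$ arbitrarily close to $\delta\sum_j\lambda_j^2\tau_j$.

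Any $W\in{\cal K}_\Lambda$ that solves $AW=g(x,W)$ weakly lies above every $\psi_j$. To see this, note that $W$ is $C^1$ by elliptic regularity, and $W\ge0=\psi_0$ by the maximum principle. Assume $W\ge\psi_{j-1}$, and let $\phi=(\psi_j-W)_+$. Where $\phi>0$, the point $(x,W(x))$ is in the $j$th layer, so $(W,\phi)\ge\lambda_j\int\phi$. On the other hand $A\psi_j\le\lambda_j$. Thus $(\phi,\phi)=(\psi_j-W,\phi)\le0$ and $\phi=0$, which completes the induction. In particular $W(0)\ge\delta\sum_je_j(0)$.

If $W$ is not a weak solution, then $\Gamma>0$ for a suitable small test function $\phi_1$. With a small weight $c_1$, also $\Gamma>\frac12\|\Psi\|^2$. By (\ref{local}), a neighborhood of $W$ then has vanishing probability under $\Prob_g$. Moreover, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\Prob_g(u\notin{\cal K}_\Lambda)\le e^{N\|g\|^2/2}\,\Prob(u\notin{\cal K}_\Lambda)^{1/2},
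\]
which tends to zero for large $\Lambda$. Compactness and (\ref{int1}), with $\mu$ slightly above $s/J_d$, now show that for all $s,\eta>0$ there is a force $g$ with
\begin{equation}
\Prob_g\big(u(0)>s\big)\to1,\qquad\tfrac12\|g\|^2\le\frac{(s+\eta)^3}{6J_d^2}.
\label{push}
\end{equation}
By Cameron--Martin, $\Prob(u(0)>s)\ge\exp[-N\|g\|^2/2-O(\sqrt N)]$. Together with (\ref{upper}), this proves (\ref{height}).

We turn to the correlator. The idea is that interfaces held in wells at $0$ and $1$ are correlated only if they reach the same piece of disorder, and the cheapest way to do so is to meet halfway. By (\ref{order}), it suffices to prove the upper bound for $\rho=1$.

Partition the torus into boxes $Q$ with sides of order one, and the disorder into cells $Q\times[s,s+\theta)$ with $s\in\theta\mathbb Z$. We may assume that the range of $k$ is less than $\theta$. Enumerate the cells. The martingale decomposition used in the Efron--Stein inequality gives
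\begin{equation}
\Cov\big(U(0),U(1)\big)=\frac12\sum_{\alpha}\E[X_\alpha Y_\alpha].
\label{cells}
\end{equation}
Here $X_\alpha$ is the change of $U(0)$ when the noise in cell $\alpha$ is resampled. The variable $Y_\alpha$ is the change of $U(1)$ under the same resampling, but computed with an independent copy of the noise in all later cells. Each of the four samples involved has the original law.

We first show that $\|X_\alpha\|_p=\|Y_\alpha\|_p\le C_p$. Let $u$ and $\tilde u$ be the ground states before and after resampling. Let $u^\pm$ be the ground states outside $Q$ with the values $\pm\Lambda$ imposed on $Q$. If $|u|,|\tilde u|\le\Lambda$ on $Q$, both lie between $u^-$ and $u^+$. Tilt symmetry gives
\[
\E[u^+(x)-u^-(x)]=2\Lambda G_Q(x),
\]
where $G_Q=1$ on $Q$ and $AG_Q=0$ elsewhere. The function $G_Q$ is the probability that a random walk killed at unit rate reaches $Q$. Hence $G_Q(x)\le Ce^{-cr}$, where $r$ is the distance from $x$ to $Q$.

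Taking $\Lambda=1+r$ and using (\ref{mom}) and (\ref{holder}), we get $\|u(x)-\tilde u(x)\|_1\le Ce^{-cr}$. Interpolation with the bound (\ref{mom}) on the $2p$th moment gives $\|u(x)-\tilde u(x)\|_p\le C_pe^{-c_pr}$. Integration over $x$ proves the claim.

Resampling changes the energy of all configurations that stay below $s-\theta$ on $Q$ by the same constant. Thus $X_\alpha\ne0$ requires that $u$ or $\tilde u$ reach $s-\theta$ somewhere on $Q$. This event is increasing in the noise. Likewise, $Y_\alpha\ne0$ requires that one of the two ground states in the well at $1$ descend to $s+2\theta$ on $Q$. This event is decreasing. The inequalities of H\"older and Harris, with reflection symmetry, give
\begin{equation}
|\E[X_\alpha Y_\alpha]|\le C_p\Big[\Prob\big(\max_Qu\ge s-\theta\big)\,\Prob\big(\max_Qu\ge1-s-2\theta\big)\Big]^{1-2/p}.
\label{onecell}
\end{equation}
The number of boxes is $O(\Omega)$. Cells with large $|s|$ are negligible by (\ref{holder}). For the finitely many remaining values of $s$, we use (\ref{upper}) and
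\[
(s-\theta)_+^3+(1-s-2\theta)_+^3\ge\tfrac14(1-3\theta)^3 .
\]
Letting $p\to\infty$ and $\theta\to0$ after the main limit yields
\begin{equation}
\limsup N^{-1}\ln D_\rho(1)\le-\frac1{24J_d^2}.
\label{Dup}
\end{equation}

For the matching lower bound we use (\ref{rep}) with correlations $0\le\varrho\le\eta$, where $\eta<\rho$ is small. Take $g$ from (\ref{push}) with $s=\frac12+2\eta$, and put $v_1=\frac12+\eta$. Add the force $-\kappa g(x,v_1-s)$ to the first sample and $\kappa g(x,s+v_1)$ to the second, with $0\le\kappa\le1$. Denote the resulting value of $\Theta$ by $\Theta_\kappa$.

With probability tending to one, $\Theta_0<\frac12$, by (\ref{mom}). By (\ref{push}), also with probability tending to one, the forced samples at $\kappa=1$ satisfy $u(0;v_1)<-\eta$ and $u'(0;-v_1)>\eta$. In that case $T(0,t)\ge v_1$ and $T'(0,t')\le-v_1$, so $\Theta_1\ge1+2\eta$. Each of these events is controlled by one sample at a time, so the estimates are uniform in $\varrho$.

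A uniform force is equivalent to a displacement of the well. By monotonicity, $\kappa\mapsto\Theta_\kappa$ is therefore Lipschitz with constant $\gamma=2\max g$. On the event just described, it spends a time at least $|I|/\gamma$ in any sufficiently small interval $I$ around $1$.

For the correlated pair of noises, the full shift has squared Cameron--Martin norm $N\beta$, with $\beta\le2\|g\|^2/(1-\eta)$. Let $\Xi$ be the associated centered Gaussian variable, of variance $N\beta$. For every $\kappa\in[0,1]$,
\[
\Prob_\varrho(\Theta\in I)=\E_\varrho\big[{\bf 1}_{\Theta_\kappa\in I}\,e^{-\kappa\Xi-\kappa^2N\beta/2}\big]
\ge e^{-N\beta/2-2\sqrt{N\beta}}\;\Prob_\varrho\big(\Theta_\kappa\in I,\ \Xi\le2\sqrt{N\beta}\big).
\]
Integrating over $\kappa$ gives, for large $N$,
\[
\Prob_\varrho(\Theta\in I)\ge\frac{|I|}{2\gamma}\,e^{-N\beta/2-2\sqrt{N\beta}} .
\]
Insert this in (\ref{rep}) and shrink $I$, using the continuity of $D_\rho$. We find
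\begin{equation}
\liminf N^{-1}\ln D_\rho(1)\ge-\frac{(\frac12+3\eta)^3}{3(1-\eta)J_d^2}.
\end{equation}
As $\eta\to0$ this matches (\ref{Dup}), and the proof of (\ref{main}) is complete.

Simulations use the normalized function $Y(z)=\Delta(\xi z)/\Delta(0)$, with $\xi=\sigma/\Delta(0)$ \cite{MLW}. The ratio $\xi/u_m$ stays bounded away from zero and infinity as $m\to0$ and $mL\to\infty$. To see this, take $a=u_m$, so that $N=1$. The cell estimate with both wells at $0$ and $\theta=1$, together with (\ref{holder}), gives $D_1(0)\le C$. Conversely, $D_1\le D_1(0)$ by the Cauchy--Schwarz inequality, while (\ref{rep}) and (\ref{mom}) place at least half of its mass in a fixed interval. Hence $D_1(0)\ge c$. Equation (\ref{main}) thus becomes
\begin{equation}
\ln Y(z)=-\Big(\frac{\xi}{u_m}\Big)^3\frac{z^3}{24J_d^2}\,[1+o(1)].
\end{equation}
In each of $d=1,2,3$, this excludes the Gaussian tail of Eq.~(\ref{loop}).

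There is no conflict with the agreement found at moderate $z$ in Ref.~\cite{MLW}, and our proof does not locate the onset of the cubic regime. A heuristic estimate is possible near $d=4$. Continuing (\ref{J}) in $d$ gives $J_d\simeq1/(\sqrt2\pi\epsilon)$, and one-loop theory gives $(\xi/u_m)^3\propto1/\epsilon$. The cubic term is then of order $\epsilon z^3$. It overtakes $z^2$ only for $z\sim1/\epsilon$, outside the range of an expansion at fixed $z$.

In summary, the RF correlator of an extended interface has a cubic tail with a universal, explicit coefficient. The coefficient is the same for any two positively correlated copies of the disorder. It is set by two interfaces that meet halfway, each lifted by the layered force (\ref{lambda}). The argument relies on the short-range, monotone structure of the random force. It does not cover random bond or periodic disorder, and it does not determine $\Delta(u)$ at moderate $u$.

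\end{document}
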